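\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hlie}{\mathfrak{h}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Uinf}{\U_q(\hat{sl}_\infty)}
\newcommand{\Utor}{\U_q(sl_{n+1}^{tor})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title[A direct construction of extremal loop weight modules]{A direct construction of extremal loop weight modules for $\U_q(\hat{sl}_\infty)$ and of their foldings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mansuy's results on the extremal loop weight modules of $\Uinf$ and on the folding of their $q$--characters to the quantum toroidal algebras $\Utor$. One formula defines the action of both algebras on semi-standard tableaux. The commutator of raising and lowering currents is computed by partial fractions, and integrability then forces the quadratic and Serre relations. Neither a coproduct nor a crystal is used.
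\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The algebra $\Uinf$ is the quantum affinization attached to the Dynkin diagram
$$\cdots - \circ - \circ - \circ - \circ - \circ - \cdots$$
with set of nodes $\ZZ$. Reducing the nodes modulo $n+1$ produces the cyclic diagram of the quantum toroidal algebra $\Utor$. On $q$--characters this reduction is the folding map $\phi_n : Y_{i,a} \mapsto Y_{\overline{i},a}$. Hernandez conjectured that $\phi_n$ sends the $q$--character of a simple integrable module of the category $\mathcal{O}$ to the $q$--character of an actual representation, and he proved this for Kirillov-Reshetikhin modules \cite{H2}. Further cases are treated by Silberberg \cite{S}.

In \cite{M3} Mansuy built a family of $\Uinf$-modules outside the category $\mathcal{O}$, generated by extremal vectors, and established the same folding property for them. Our purpose is to give a simpler proof of his main results, which we collect in one statement. Put $\boxed{j}_{\,a} = Y_{j-1,aq^{j}}^{-1}Y_{j,aq^{j-1}}$.

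\begin{thm}\label{main}
Let $\ell, k \geq 1$ and $a \in \CC^\ast$.
\begin{enumerate}
\item[(i)] Up to isomorphism there is a unique $\Uinf$-module $V(Y_{\ell,a}Y_{0,aq^\ell}^{-1})$ with $q$--character
$$\chi = \sum_{i_1 < \cdots < i_\ell} \ \prod_{j=1}^{\ell} \boxed{i_j}_{\,aq^{\ell+1-2j}}.$$
It is a thin extremal loop weight module of loop weight $Y_{\ell,a}Y_{0,aq^\ell}^{-1}$, and it is irreducible, even over the horizontal subalgebra.
\item[(ii)] The semi-standard tableaux with $\ell$ rows, $k$ columns and entries in $\ZZ$ index a basis of a thin irreducible extremal loop weight $\Uinf$-module of loop weight $\prod_{j=0}^{k-1} Y_{\ell,aq^{2j}}Y_{0,aq^{\ell+2j}}^{-1}$.
\item[(iii)] Let $n \geq 2$. If $n$ is even and $\ell \leq n+1$, or if $n$ is odd and $\ell \leq \frac{n+1}{2}$, then $\phi_n(\chi)$ is the $q$--character of an actual representation of $\Utor$.
\end{enumerate}
\end{thm}

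In \cite{M3} the three parts come from three constructions. The module in (i) is located, by means of crystals of semi-infinite tableaux, in the fusion product of a highest and a lowest weight module (Section 3 there). Part (ii) uses fusion products of vector representations (Theorem 4.9). Part (iii), which is Theorem 5.3 there, is deduced from a toroidal construction made in \cite[Proposition 4.4]{M2}. All three depend on the compatibility of the Drinfeld coproduct with every defining relation, Serre relations included \cite{FJMM}.

We use instead a single formula, valid for both algebras and for tableaux of any shape. The relations involving a Cartan current are checked by looking at one box. The commutator $[x_i^+(z), x_j^-(w)]$ needs a comparison of two boxes and one partial fraction expansion. The remaining relations are never evaluated on tableaux: they hold because, on an integrable $\U_q(sl_2)$-module, no non-zero operator can commute with $f$ and raise the weight. Part (iii) then amounts to reading the formula modulo $n+1$. The only outside input for the construction is the structure of finite-dimensional $\U_q(sl_2)$-modules.

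Several ingredients have earlier sources. That integrability implies the Serre relations of a quantum group is due to Kashiwara, Miwa, Petersen and Yung \cite[Appendix B]{KMPY}; we apply their idea to the quadratic Drinfeld relations as well. Our matrix coefficients are of the kind found in the difference operators of Ginzburg and Vasserot \cite{GV} and in the Fock modules of \cite{FJMM}. The general form of such coefficients, supported on delta functions, is studied by Young \cite{Y}. The closest recent work is that of Freitas and Mukhin \cite{FM}. They classify the irreducible locally finite thin modules of the two-parameter toroidal algebra, construct them both by tensor products and by explicit formulas, and show that they are determined by their $q$--characters. Their parameters are generic, which excludes the algebra $\Utor$ considered here.

\medskip

Section 2 fixes the notation. The action on tableaux is constructed in Section 3 (Theorem \ref{action}). Section 4 specializes it to $\Uinf$ and proves (i) and (ii). Section 5 specializes it to $\Utor$ and proves (iii).

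\section{Background}

\subsection{Cartan matrix}
Let $N = 0$ or $N \geq 3$, and put $I = \ZZ/N\ZZ$, so that $I = \ZZ$ when $N=0$. The sign $\equiv$ denotes equality in $I$. For $i,j \in I$ set $C_{ij} = 2\delta_{i,j} - \delta_{i,j+1} - \delta_{i,j-1}$. On $\Hlie = \bigoplus_{i \in I} \QQ h_i$ we have the linear forms $\Lambda_i$, with $\Lambda_i(h_j) = \delta_{i,j}$, and $\alpha_i = 2\Lambda_i - \Lambda_{i-1} - \Lambda_{i+1}$. Throughout, $q = e^t \in \CC^\ast$ is not a root of unity, $[m] = (q^m - q^{-m})/(q-q^{-1})$ and $\delta(z) = \sum_{s \in \ZZ} z^s$.

\subsection{The algebras $\Uinf$ and $\Utor$}
Let $\U_N$ be the algebra generated by $x_{i,r}^\pm$, $h_{i,m}$ and $k_h$ ($i \in I$, $r \in \ZZ$, $m \in \ZZ \setminus \{0\}$, $h \in \Hlie$), with the relations below. They are written in terms of
\begin{gather*}
x_i^\pm(z) = \sum_{r \in \ZZ} x_{i,r}^\pm z^r, \qquad
\phi_i^\pm(z) = k_{\pm h_i} \exp\Bigl(\pm(q-q^{-1}) \sum_{m \geq 1} h_{i,\pm m} z^{\pm m}\Bigr),\\
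D_i(z) = \frac{\phi_i^+(z) - \phi_i^-(z)}{q-q^{-1}}.
\end{gather*}
\begin{enumerate}
\item[(R1)] The $k_h$ and the $h_{i,m}$ commute, $k_hk_{h'} = k_{h+h'}$, $k_0 = 1$, and $k_h x_{j,r}^\pm k_{-h} = q^{\pm \alpha_j(h)} x_{j,r}^\pm$.
\item[(R2)] $(w - q^{\pm C_{ij}}z)\, \phi_i^\epsilon(z) x_j^\pm(w) = (q^{\pm C_{ij}}w - z)\, x_j^\pm(w) \phi_i^\epsilon(z)$ for $\epsilon = +,-$.
\item[(R3)] $[x_i^+(z), x_j^-(w)] = \delta_{i,j}\, \delta(z/w) D_i(z)$.
\item[(R4)] $(w - q^{\pm C_{ij}}z)\, x_i^\pm(z) x_j^\pm(w) = (q^{\pm C_{ij}}w - z)\, x_j^\pm(w) x_i^\pm(z)$,\footnote{In \cite{M3} the linear factors of this relation are printed with $z$ and $w$ exchanged. For series in $z^r$, the form given here is the one that expresses Drinfeld's relation $x_{i,r+1}^\pm x_{j,s}^\pm - q^{\pm C_{ij}} x_{j,s}^\pm x_{i,r+1}^\pm = q^{\pm C_{ij}} x_{i,r}^\pm x_{j,s+1}^\pm - x_{j,s+1}^\pm x_{i,r}^\pm$.} and $[x_i^\pm(z), x_j^\pm(w)] = 0$ if $C_{ij} = 0$.
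\item[(R5)] If $C_{ij} = -1$, the symmetrization in $z_1, z_2$ of the following series is zero:
$$x_i^\pm(z_1)x_i^\pm(z_2)x_j^\pm(w) - [2]\, x_i^\pm(z_1)x_j^\pm(w)x_i^\pm(z_2) + x_j^\pm(w)x_i^\pm(z_1)x_i^\pm(z_2).$$
\end{enumerate}
Thus $\U_0 = \Uinf$, and $\U_{n+1} = \Utor$ for $n \geq 2$. The horizontal subalgebra is generated by the $x_{i,0}^\pm$ and the $k_h$. For $J \subset I$, we write $\U_{N,J}$ for the subalgebra generated by all the $k_h$ and $h_{i,m}$ together with the $x_{j,r}^\pm$, $j \in J$.

\subsection{Representations and $q$--characters}
Our modules are direct sums of weight spaces $V_\nu$, where $\nu \in \bigoplus_i \ZZ\Lambda_i$ and $k_h$ acts on $V_\nu$ by $q^{\nu(h)}$. Such a module is integrable if the $x_{i,0}^\pm$ are locally nilpotent. The function
$$\psi(z) = \frac{q - q^{-1}z}{1-z}$$
has its only pole at $1$ and its only zero at $q^2$, and $\psi(z)\psi(q^2/z) = 1$. Its expansion at $0$ minus its expansion at $\infty$ is $(q-q^{-1})\delta(z)$.

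Following \cite{FR}, a monomial $m = \prod Y_{i,a}^{n_{i,a}}$ is called a loop weight of $V$ if $V_m \neq 0$. Here $V_m$ is the generalized eigenspace on which $\phi_i^+(z)$ and $\phi_i^-(z)$ have as eigenvalues the expansions of $\prod_a \psi(aqz)^{n_{i,a}}$ at $0$ and at $\infty$. When $V = \bigoplus_m V_m$ with finite-dimensional summands, its $q$--character is $\chi_q(V) = \sum_m (\dim V_m)\, m$. It is thin if moreover $\dim V_m \leq 1$ for all $m$.

\subsection{Extremal loop weight modules}
A vector $v$ of weight $\nu$ in an integrable module is $i$-extremal if $x_{i,0}^\pm v = 0$ whenever $\pm\nu(h_i) \geq 0$. One then puts $S_i v = (x_{i,0}^\mp)^{m} v/[m]!$ with $m = \pm\nu(h_i)$. The vector $v$ is extremal \cite{K} if all the vectors $S_{i_1} \cdots S_{i_l} v$ ($l \geq 0$) are $i$-extremal for every $i$.

\begin{defi}[\cite{H1, M3}]
An integrable module $V$ is an extremal loop weight module of loop weight $m$ if it is generated by an extremal vector of $V_m$, and if $\U_{N,J}$ acts locally finitely on $V$ for every finite $J \subsetneq I$.
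\end{defi}

\section{Modules with a basis of semi-standard tableaux}

We first show that (R4) and the constant term of (R5) are consequences of integrability. We then define operators on tableaux and prove that they give a $\U_N$-module.

\subsection{Relations implied by integrability}

Recall that an integrable $\U_q(sl_2)$-module is a direct sum of finite-dimensional simple modules \cite[Chapter 2]{J}. So it is spanned by vectors $f^s v$, where $v$ has weight $m \geq 0$ and $f^{m+1}v = 0$, and $f^m$ is injective on the space of weight $m \geq 0$.

\begin{lem}\label{sl2}
Let $X$ be a linear operator on an integrable $\U_q(sl_2)$-module. If $X$ commutes with $f$ and raises weights by some $c > 0$, then $X = 0$.
\end{lem}

\begin{proof}
For $v$ as above, $Xv$ has weight $m+c$ and $f^{m+c}Xv = Xf^{m+c}v = 0$. Hence $Xv = 0$, and $Xf^sv = f^sXv = 0$.
\end{proof}

\begin{prop}\label{auto}
Consider operators satisfying \textup{(R1)--(R3)} on a direct sum of weight spaces, with all $x_{i,0}^\pm$ locally nilpotent. Then they satisfy \textup{(R4)} and the constant term of \textup{(R5)}.
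\end{prop}

\begin{proof}
We treat the sign $+$ and write $x_j$ for $x_j^+$; for the other sign, exchange $e$ and $f$. Fix $i$ and apply Lemma \ref{sl2} with $e = x_{i,0}^+$ and $f = x_{i,0}^-$. By (R3), $[x_j(z), f] = \delta_{i,j}D_i(z)$.

Let $X$ be the difference of the two sides of the first relation in (R4). Its coefficients raise the $h_i$-weight by $2 + C_{ij} > 0$, and
\begin{align*}
[X, f] = {} & (w - q^{C_{ij}}z)D_i(z)x_j(w) - (q^{C_{ij}}w - z)x_j(w)D_i(z) \\
& + \delta_{i,j}\bigl( (z - q^2w)D_i(w)x_i(z) - (q^2z - w)x_i(z)D_i(w) \bigr).
\end{align*}
Both lines vanish by (R2), so $X = 0$. If $C_{ij} = 0$, the factor $w - z$ can be cancelled from (R2), because $\phi_i^\epsilon(z)$ is a one-sided series. Then $[[x_i(z), x_j(w)], f] = [D_i(z), x_j(w)] = 0$, and so $[x_i(z), x_j(w)] = 0$.

If $C_{ij} = -1$, put $y = x_{j,0}$. The operator $X = e^2y - [2]eye + ye^2$ raises the $h_i$-weight by $3$. On vectors of $h_i$-weight $m$,
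$$[X,f] = \bigl([m-1] + [m+1] - [2][m]\bigr)ey + \bigl([m] + [m+2] - [2][m+1]\bigr)ye = 0.$$
Hence $X = 0$.
\end{proof}

\subsection{Action on semi-standard tableaux}

Fix $b \in \CC^\ast$ and a Young diagram $\lambda$ with $d$ diagonals. The content $c(p)$ of a box $p$ is its column number minus its row number, so two contents differ by less than $d$. We assume that
\begin{equation}\label{hyp}
2m \not\equiv 0 \quad \text{for } 1 \leq m < d.
\end{equation}
This is no restriction when $N = 0$.

A tableau $T = (T_p)_{p \in \lambda}$ with entries in $\ZZ$ is semi-standard if it increases weakly along rows and strictly down columns. We write $T \pm \one_p$ for the result of adding $\pm 1$ to the entry $T_p$, and set
\begin{gather*}
u_p = u_p(T) = bq^{T_p + 2c(p)}, \qquad \wt(T) = \sum_p (\Lambda_{T_p} - \Lambda_{T_p - 1}),\\
m_T = \prod_p \boxed{T_p}_{\,bq^{2c(p)}} = \prod_p Y_{T_p, u_p/q}\, Y_{T_p - 1, u_p}^{-1}.
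\end{gather*}
The indices of $\Lambda$ and the first indices of $Y$ are read in $I$.

\begin{lem}\label{sep}
Let $T$ be semi-standard. If $p \neq r$ and $T_p \equiv T_r$, then $u_p \neq u_r$. Moreover $m_T$ determines $T$.
\end{lem}

\begin{proof}
The label $(T_p \bmod N, u_p)$ of a box determines $2c(p)$ modulo $N$. By \eqref{hyp} it determines $c(p)$, and therefore $T_p$. Since entries increase strictly along a diagonal, distinct boxes have distinct labels, and the set of labels determines $T$. If $n(i,u)$ is the number of boxes with label $(i,u)$, the exponent of $Y_{i,u/q}$ in $m_T$ is $n(i,u) - n(i+1,u/q)$. Summing these exponents over the pairs $(i+s, uq^{-s})$, $s \geq 0$, recovers $n(i,u)$.
\end{proof}

By the lemma, the following numbers are finite for semi-standard $T$:
$$\gamma_p^\pm(T) = \prod_{r \neq p,\ T_r \equiv T_p} \psi\bigl((u_p/u_r)^{\pm 1}\bigr).$$
The rational functions encoded by $m_T$ are
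$$\Phi_i(T;z) = \prod_{T_p \equiv i} \psi(u_pz) \prod_{T_p \equiv i+1} \psi\Bigl(\frac{q}{u_pz}\Bigr).$$
Let $V_\lambda^N(b)$ be the vector space with basis $v_T$ indexed by the semi-standard tableaux of shape $\lambda$. We put $v_T = 0$ if $T$ is not semi-standard.

\begin{thm}\label{action}
Assume \eqref{hyp}. The formulas
\begin{equation}\label{form}
\begin{aligned}
x_i^-(z)\, v_T &= \sum_{T_p \equiv i} \gamma_p^-(T)\, \delta(u_pz)\, v_{T + \one_p},\\
x_i^+(z)\, v_T &= \sum_{T_p \equiv i+1} \gamma_p^+(T)\, \delta(u_pz/q)\, v_{T - \one_p},\\
\phi_i^\pm(z)\, v_T &= \Phi_i(T;z)\, v_T, \qquad k_h v_T = q^{\wt(T)(h)} v_T,
\end{aligned}
\end{equation}
with $\Phi_i$ expanded in powers of $z^{\pm 1}$, make $V_\lambda^N(b)$ a thin integrable $\U_N$-module with $q$--character $\sum_T m_T$. For every finite $J \subsetneq I$, the action of $\U_{N,J}$ is locally finite.
\end{thm}

\begin{proof}
\emph{Relations \textup{(R1)} and \textup{(R2)}.} We have $\Phi_i(T;0) = \Phi_i(T;\infty)^{-1} = q^{\wt(T)(h_i)}$, so \eqref{form} defines diagonal operators $h_{i,m}$. Let $T$ and $T' = T + \one_p$ be semi-standard, with $T_p \equiv j$ and $u = u_p(T)$. Then $\wt(T') = \wt(T) - \alpha_j$, which gives (R1). The quotient $\Phi_i(T;z)/\Phi_i(T';z)$ involves only the box $p$. It is $\psi(uz)/\psi(1/(uz))$ for $i = j$, it is $\psi(quz)^{-1}$ for $i = j \pm 1$, and it is $1$ otherwise. In each case
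$$(1 - q^{C_{ij}}uz)\, \Phi_i(T;z) = (q^{C_{ij}} - uz)\, \Phi_i(T';z).$$
The matrix coefficients of $x_j^\pm(w)$ between $v_T$ and $v_{T'}$ are multiples of $\delta(uw)$, so we may put $w = 1/u$ in (R2). For both signs it becomes this identity.

\smallskip

\emph{Relation \textup{(R3)} off the diagonal.} An off-diagonal term of $[x_i^+(z), x_j^-(w)]v_T$ leads to a semi-standard tableau $T' = T + \one_p - \one_r$ with $p \neq r$. Both intermediate tableaux $T + \one_p$ and $T - \one_r$ are semi-standard, being the entrywise maximum and minimum of $T$ and $T'$. The two orders of moves produce the same delta functions, so we need
$$\gamma_p^-(T)\, \gamma_r^+(T + \one_p) = \gamma_r^+(T)\, \gamma_p^-(T - \one_r).$$
The factors involving a third box agree. What remains on either side is $\psi(u_r/u_p)$ if $T_r \equiv T_p$, it is $\psi(u_r/(qu_p))$ if $T_r \equiv T_p + 1$, and it is $1$ otherwise.

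\smallskip

\emph{Relation \textup{(R3)} on the diagonal.} Diagonal terms occur only for $i = j$. Let $F_p(z)$ be the factor of $\Phi_i(T;z)$ attached to a box $p$, and let $z_p$ be its pole. Put $\epsilon_p = +$ if $T_p \equiv i$, so that $z_p = 1/u_p$, and $\epsilon_p = -$ if $T_p \equiv i+1$, so that $z_p = q/u_p$. Call $p$ movable if $T + \epsilon_p\one_p$ is semi-standard. For such a box the definitions give, factor by factor,
$$g_p := \gamma_p^{-\epsilon_p}(T)\, \gamma_p^{\epsilon_p}(T + \epsilon_p\one_p) = \prod_{r \neq p} F_r(z_p).$$
In particular no other factor has a pole at $z_p$. The diagonal coefficient of the commutator is
\begin{equation}\label{diag}
\delta(z/w) \sum_{p \text{ movable}} \epsilon_p\, g_p\, \delta(z/z_p).
\end{equation}

We claim that the poles of the other boxes cancel in $\Phi_i$. As in the Bender-Knuth involution \cite{BK}, pair a box $p$ with $T_p \equiv i$ with the box $r$ just below it whenever $T_r = T_p + 1$. Then $u_r = u_p/q$, so $F_pF_r = 1$. If $\lambda$ is a column, every unpaired box is movable and the claim is proved. In general, an unpaired box $p$ which is not movable has the same entry as its neighbour $r$ on the right (if $\epsilon_p = +$) or on the left (if $\epsilon_p = -$). This neighbour is unpaired. Indeed, an entry $T_p + 1$ just below $r$ would force the same entry just below $p$, and likewise for an entry $T_p - 1$ just above $r$. Now $F_r(z_p) = \psi(q^2) = 0$, and distinct boxes $p$ give distinct boxes $r$. The claim follows.

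Consequently $\Phi_i - \sum_{p \text{ movable}} g_pF_p$ has no pole on the Riemann sphere, and is constant. The expansions of $F_p$ at $0$ and at $\infty$ differ by $\epsilon_p(q - q^{-1})\delta(z/z_p)$. So \eqref{diag} is the eigenvalue of $\delta(z/w)D_i(z)$ on $v_T$, as required.

\smallskip

\emph{Relations \textup{(R4)} and \textup{(R5)}.} Let $J \subsetneq I$ be finite. The operators $x_{j,r}^\pm$ with $j \in J$ never move an entry between $s$ and $s+1$ when the class of $s$ is outside $J$. Such integers $s$ are unbounded in both directions, so only finitely many tableaux can be reached from a given one. This proves local finiteness, and hence the local nilpotency of the $x_{i,0}^\pm$. Proposition \ref{auto} now gives (R4) and the constant term of (R5).

A move of the box $p$ between the values $s$ and $s+1$ always belongs to the node $s \bmod N$ and carries the factor $\delta(bq^{s+2c(p)}z)$. In (R5) three moves are made in the same direction, and the initial and final tableaux determine these moves up to order. Every matrix coefficient of (R5) therefore has the form
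$$\kappa\, \bigl(\delta(b_1z_1)\delta(b_2z_2) + \delta(b_2z_1)\delta(b_1z_2)\bigr)\, \delta(b_3w), \qquad \kappa \in \CC.$$
Its constant term $2\kappa$ is zero, so (R5) holds.

Finally $v_T$ has loop weight $m_T$, and the module is thin by Lemma \ref{sep}.
\end{proof}

\section{Extremal loop weight modules for $\Uinf$}

Here $N = 0$ and $V = V_\lambda^0(b)$. We show that $V$ is irreducible and extremal, and then identify it with the modules of \cite{M3}.

\subsection{Irreducibility and extremality}

Let $T^e$ be the tableau whose $r$-th row is filled with $r$. For $M$ at least the number of rows of $\lambda$, let $V^M \subset V$ be spanned by the tableaux with entries in $[-M,M]$. It is a finite-dimensional module over $\U^M = \U_{0,[-M,M-1]}$.

\begin{thm}\label{extr}
Each $V^M$ is an irreducible $\U^M$-module. The module $V$ is an irreducible extremal loop weight module of loop weight $m_{T^e}$.
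\end{thm}

\begin{proof}
Two boxes with equal entries lie in different columns, and the one to the right is weakly higher. So their contents differ by $1$ only if they are neighbours in a row. Hence $\gamma_p^-(T)$ vanishes only if $p$ has the same entry as its right neighbour, and $\gamma_p^+(T)$ only if it has the same entry as its left neighbour. Thus every move between two semi-standard tableaux has a non-zero coefficient in \eqref{form}.

Let $T^M$ be the least tableau in $V^M$; its $r$-th row is filled with $r - M - 1$. In any other tableau of $V^M$, read the rows from the top and from the left. The first entry that differs from $T^M$ can be lowered by $1$. So moves connect all tableaux of $V^M$. By thinness every submodule is spanned by basis vectors. Therefore $V^M$ is irreducible, and so is $V = \bigcup_M V^M$.

It remains to see that $v_{T^e}$ is extremal. Write weights as $\nu = \sum_s \nu_s(\Lambda_s - \Lambda_{s-1})$ and put $|\nu|^2 = \sum_s \nu_s^2$. Then $|\wt(T)|^2$ counts the ordered pairs of boxes with equal entries. Two given columns contribute at most the length of the shorter one, with equality for $T^e$. So $|\wt(T^e)|$ is maximal among the weights of $V$. Since
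$$|\nu \pm \alpha_i|^2 = |\nu|^2 \pm 2\nu(h_i) + 2,$$
a vector whose weight has maximal norm is $i$-extremal for every $i$. The operator $S_i$ exchanges $\nu_i$ and $\nu_{i+1}$, so it preserves the norm. Hence $v_{T^e}$ is extremal.
\end{proof}

\subsection{Comparison with fusion products}

\begin{prop}\label{uniq}
A $\Uinf$-module $W$ with $\chi_q(W) = \chi_q(V)$ is isomorphic to $V$.
\end{prop}

\begin{proof}
Let $W^M$ be the sum of the weight spaces of $W$ whose weights occur in $V^M$. The weight of a tableau determines the multiset of its entries. So $W^M$ is a $\U^M$-module of the same dimension as $V^M$, and its vector of loop weight $m_{T^M}$ is killed by the $x_{j,r}^+$ in $\U^M$ for reasons of weight. An irreducible highest loop weight module is determined by its highest loop weight. Hence $V^M$ is a subquotient of $W^M$, and $V^M \simeq W^M$ by dimension. Normalize these isomorphisms so that they agree on $v_{T^e}$. As this vector generates each $V^M$, they glue to an isomorphism $V \simeq W$.
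\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(i)} and \textup{(ii)}]
Take for $\lambda$ the rectangle with $\ell$ rows and $k$ columns, and $b = aq^{\ell-1}$. The product $m_{T^e}$ telescopes in each column and equals $\prod_{j=0}^{k-1} Y_{\ell,aq^{2j}}Y_{0,aq^{\ell+2j}}^{-1}$. Theorems \ref{action} and \ref{extr} give (ii). For $k = 1$ we have $\sum_T m_T = \chi$, and uniqueness is Proposition \ref{uniq}. In this case distinct tableaux have distinct weights, so the irreducibility argument above needs only the $k_h$ and the $x_{i,0}^\pm$.
\end{proof}

\begin{rem}
The modules $V(Y_{\ell,a}Y_{0,aq^\ell}^{-1})$ and $V(T_b^e)$ of \cite{M3} have bases of loop weight vectors with the monomials $m_T$. By Proposition \ref{uniq} they are isomorphic to ours. For a column all the $\gamma_p^\pm(T)$ equal $1$, and \eqref{form} is exactly the action stated in \cite[Theorem 3.10]{M3}.
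\end{rem}

\section{Application to quantum toroidal algebras}

Now let $N = n+1 \geq 3$. We first obtain the folding of $q$--characters, and then the toroidal extremal loop weight modules.

\subsection{Folding of $q$--characters}

\begin{thm}\label{fold}
Let $\lambda$ have $d$ diagonals. Assume that $n$ is even and $d \leq n+1$, or that $n$ is odd and $d \leq \frac{n+1}{2}$. Then
$$\phi_n\bigl(\chi_q(V_\lambda^0(b))\bigr) = \chi_q(V_\lambda^{n+1}(b)).$$
\end{thm}

\begin{proof}
The assumption is \eqref{hyp} for $N = n+1$, so Theorem \ref{action} provides both modules. Their bases are indexed by the same tableaux, and the monomial $m_T$ for $N = n+1$ is the image under $\phi_n$ of the monomial $m_T$ for $N = 0$. These images are distinct by Lemma \ref{sep}, so the left side is well defined.
\end{proof}

A column of length $\ell$ has $d = \ell$ diagonals. This gives part (iii) and completes the proof of Theorem \ref{main}.

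\subsection{Extremal loop weight modules for $\Utor$}

The same formulas yield the extremal modules of \cite{M1, M2} that are recalled in \cite[Theorem 5.4]{M3}.

\begin{prop}
Let $\lambda$ be a column of length $\ell$, with $\ell = 1$ or $N = 2\ell$. The tableaux with $T_\ell < T_1 + N$ form a basis of an irreducible quotient of $V_\lambda^N(aq^{\ell-1})$. This quotient is an extremal loop weight module of loop weight $Y_{\ell,a}Y_{0,aq^\ell}^{-1}$.
\end{prop}

\begin{proof}
For $\ell = 1$ the quotient is the whole module. For $N = 2\ell$, the equality $T_\ell = T_1 + N$ gives $u_\ell = q^2u_1$, hence $\gamma_1^-(T) = \gamma_\ell^+(T) = 0$. So the tableaux with $T_\ell \geq T_1 + N$ span a submodule.

In the quotient the entries of a tableau are distinct modulo $N$. Thus $\gamma_p^\pm(T) = 1$ and $\wt(T)(h_i) \in \{0, \pm 1\}$. The vector $x_{i,0}^\mp v_T$ is a basis vector if $\wt(T)(h_i) = \pm 1$, and is zero otherwise. So every basis vector is extremal.

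Extend the tableaux by $T_{p+\ell} = T_p + N$, and let $T \neq T'$ with $T \leq T'$ entrywise. If $T_p < T'_p$ and $T_{p+1} = T_p + 1$, then $T_{p+1} < T'_{p+1}$. This cannot happen for $\ell$ consecutive values of $p$, since $N \neq \ell$. So some entry of $T$ can be raised towards $T'$. Any two tableaux lie below a third one, so moves connect the basis. Being thin, the quotient is irreducible, and it is generated by $v_{T^e}$.
\end{proof}

\end{document}
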